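# Odd-parity topological superfluidity without an interaction threshold for fermions in a honeycomb optical lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that $s$-wave attraction in a spin-independent honeycomb lattice produces chiral topological superfluids with no minimum interaction strength. One spin component occupies the $s$ bands and the other the $\sigma$-bonded $p$ bands, so that the two Fermi surfaces coincide exactly at every filling. Within BCS mean-field theory we determine the weak-coupling ground state analytically, allowing pairing fields of any period. It is an odd-parity superfluid with Chern number $\pm2$ around half filling of the $s$ bands, and an even-parity superfluid with Chern number $\pm1$ toward the band edges. A closed formula for the Bogoliubov–de Gennes determinant shows that the odd-parity state stays gapped through the van Hove filling, up to pairing amplitudes of the order of the hopping.

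*Introduction.*—Chiral topological superfluids combine a pairing gap in the bulk with one-way modes at the boundary [1]. Most cold-atom proposals rely on $p$-wave scattering [2] or on synthetic spin-orbit coupling [3]. The second route has been extended to large Chern numbers [4] and, recently, to interaction-driven phases of Raman lattices [5]. A third route pairs atoms in different orbitals [6]. Liu *et al.* obtained Chern number $\pm1$ in this way, using a spin-dependent lattice [7]. Xu, Hemmerich, and Liu removed the spin dependence with a bond-centered square lattice [8]. Their two Fermi surfaces agree only approximately, so superfluidity requires a finite attraction. Their phase diagram is numerical, with a pairing field repeating over one or two cells, and the topology is classified by a $Z_2$ index.

In this Letter, we remove the threshold and obtain a higher Chern number from the same ingredients: a scalar lattice, spin imbalance, and on-site attraction. There are three results. 1. In the honeycomb lattice the Fermi surfaces match exactly. 2. Apart from three isolated values of $|\mu|$ defined below, the ground state at arbitrarily weak attraction is a chiral topological superfluid. We prove this for every fixed supercell and exclude Fulde–Ferrell–Larkin–Ovchinnikov (FFLO) order asymptotically, uniformly in the period. 3. The odd-parity state has Chern number $\pm2$ throughout an explicit nonperturbative range of amplitudes. All statements concern the zero-temperature pairing functional, the level of theory used in Ref. [8].

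*Model.*—Let $\mathbf e_0,\mathbf e_1,\mathbf e_2$ be the unit vectors from an $A$ site to its three $B$ neighbors. Spin-down atoms partly fill the two $s$ bands. Spin-up atoms fill these bands completely and continue into the four $p$ bands. In a deep lattice,

$$
\hat H=\sum_{i\in A,\,j}\Big[t_\sigma(\mathbf e_j\!\cdot\hat{\mathbf p}_i^\dagger)(\mathbf e_j\!\cdot\hat{\mathbf p}_{i+\mathbf e_j})-t_s\hat s_i^\dagger\hat s_{i+\mathbf e_j}+{\rm h.c.}\Big]
-\sum_i\big(\mu_\uparrow\hat n_i^p+\mu_\downarrow\hat n_i^s+U\hat n_i^s\hat n_i^p\big).\tag{1}
$$

Here $\hat s$ annihilates a spin-down $s$ atom, $\hat{\mathbf p}=(\hat p_x,\hat p_y)$ annihilates a spin-up $p$ atom, and $t_s,t_\sigma,U>0$. The interaction is the on-site projection of a contact attraction. Spin exchange is blocked by the filled spin-up $s$ shell, and Hartree shifts are absorbed into the chemical potentials.

Write $t_1=t_\sigma/2$, $t_2=t_s$, $t=t_1+t_2$, and choose $\mu_\uparrow=t_1\mu$, $\mu_\downarrow=t_2\mu$. For a pairing field $\boldsymbol\Delta_i\in\mathbb C^2$, the Bogoliubov–de Gennes (BdG) Hamiltonian is

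$$
H_\Delta=\begin{pmatrix}t_1(h_p-\mu)&\Delta\\ \Delta^\dagger&-t_2(h_s-\mu)\end{pmatrix},\quad
h_p=\begin{pmatrix}0&2\mathsf M\\2\mathsf M^\dagger&0\end{pmatrix},\quad
h_s=-\begin{pmatrix}0&f\\f^*&0\end{pmatrix},\tag{2}
$$

where $f=\sum_je^{i\mathbf k\cdot\mathbf e_j}\equiv re^{i\theta}$ and $\mathsf M=\sum_je^{i\mathbf k\cdot\mathbf e_j}\mathbf e_j\mathbf e_j^T$. The ground state minimizes

$$
\Omega[\Delta]=\|\Delta\|^2/U+{\rm tr}\min(H_\Delta,0)-{\rm tr}\min(H_0,0).\tag{3}
$$

The trace is taken per unit cell, and $\|\Delta\|^2={\rm tr}\,\Delta^\dagger\Delta$.

The eigenvalues of $h_s$ are $\pm r$. Those of $h_p$ are $\pm r$ and $\pm3$, as found by Wu *et al.* [9], and pairing within these $p$ bands was studied in Ref. [10]. We use this spectrum for pairing *between* the shells. Both spin components have the Fermi surface $r=\epsilon\equiv|\mu|$, whatever the ratio $t_\sigma/t_s$. It consists of two ovals around the Dirac points for $0<\epsilon<1$ and one oval around $\Gamma$ for $1<\epsilon<3$. The van Hove filling is $\epsilon=1$. We call the two bands that cross the Fermi level *active*.

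*Topological odd-parity superfluid.*—In each cell write $\boldsymbol\Delta_{A}=\mathbf d_o+\mathbf d_e$ and $\boldsymbol\Delta_{B}=\mathbf d_o-\mathbf d_e$. A uniform $\mathbf d_o$ is odd under inversion about a hexagon center, and a uniform $\mathbf d_e$ is even. The matrix element of a uniform field between the active bands is

$$
g(\mathbf k)=\mathbf a\cdot\mathbf d_e-i\,\mathbf b\cdot\mathbf d_o,\qquad
\mathbf a=\frac{\nabla r}{|\nabla f|},\quad \mathbf b=\frac{r\nabla\theta}{|\nabla f|}.\tag{4}
$$

With $\langle\cdot\rangle$ the Brillouin-zone average, the two channels have strengths

$$
\lambda_o=\langle\delta(r-\epsilon)|\mathbf b|^2\rangle,\qquad \lambda_e=\langle\delta(r-\epsilon)|\mathbf a|^2\rangle .\tag{5}
$$

Part (A) of the Supplemental Material derives Eq. (4) and shows that $\lambda_o-\lambda_e$ changes sign exactly once. The odd channel dominates for $\epsilon<\epsilon_c$ and the even channel for $\epsilon>\epsilon_c$. Here $\epsilon_c\in(1,3/\sqrt5)$ solves

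$$
\frac{\mathsf E(m)}{\mathsf K(m)}=\frac{3+\epsilon}{6},\qquad m=\frac{(3-\epsilon)^3(1+\epsilon)}{16\epsilon^3},\tag{6}
$$

with $\mathsf K,\mathsf E$ the complete elliptic integrals of parameter $m$. Their tabulated values give $\epsilon_c\approx1.15$.

A *chiral field* of amplitude $D$ is a uniform field of one parity with $\mathbf d=De^{i\varphi}\boldsymbol\chi_\pm$, where $\boldsymbol\chi_\pm=(1,\pm i)/\sqrt2$.

**Result 1.** Fix $t_1,t_2>0$ and $0<\epsilon<3$ with $\epsilon\ne1,\epsilon_c$. Put $\lambda=\max(\lambda_o,\lambda_e)$. There is a constant $\kappa_0>0$, independent of $U$, such that the following holds with

$$
\Delta_0=\kappa_0\,t\,e^{-2t/(\lambda U)}.\tag{7}
$$

(a) For any fixed supercell and all sufficiently small $U>0$, the global minimizers of $\Omega$ are exactly the chiral fields of the dominant parity with one amplitude, equal to $[1+o(1)]\Delta_0$. They are fully gapped. Their Chern number is $\mathcal C=\pm2$ for $\epsilon<\epsilon_c$ and $\mathcal C=\pm1$ for $\epsilon>\epsilon_c$.

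(b) As $U\to0$, uniformly over all supercells, $\min\Omega=-[1+o(1)]\lambda\Delta_0^2/2t$. The cell values of any minimizer lie at mean-square distance $o(\Delta_0^2)$ from the values of the dominant chiral fields of amplitude $\Delta_0$. For every $\kappa>0$, its Fourier components with $|\mathbf Q|\ge\kappa\Delta_0/t$ have total weight $o(\Delta_0^2)$.

The proof is in parts (B) and (C). Statement (b) rules out FFLO modulation on the scale of the coherence length $t/\Delta_0$ or below. It leaves open only textures on much longer scales, which cannot change the leading condensation energy.

The Chern numbers can be read from Eq. (4), because $\mathcal C$ counts the winding of $g$ around the Fermi surface [11]. The even gap follows the Fermi velocity and winds once, as in the Euler–Chern correspondence [12]. The odd gap follows $\nabla\theta$, which circulates around both Dirac points and winds twice in total. A $Z_2$ index would not detect this phase.

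The odd-parity state can also be followed far beyond weak coupling. For $q=D^2/t_1t_2$, $L=9-\mu^2$, and $y=r^2-\mu^2$, part (C) gives

$$
\frac{\det H_\Delta(\mathbf k)}{t_1^4t_2^2}=(L-q)\,y\,(q-y)-q\,r^2\,|3-re^{3i\theta}|^2 .\tag{8}
$$

**Result 2.** For every $0<\epsilon<3$, including the van Hove filling, the odd chiral state is fully gapped with $\mathcal C=\pm2$ whenever

$$
0<D^2<(9-\mu^2)\,t_1t_2 .\tag{9}
$$

The gap closes at the upper end of this interval. Each of these fields solves the gap equation for some $U>0$. At $\epsilon=1$ and $D^2=t_1t_2$, all quasiparticle energies exceed $\min(t_1,t_2)/5$. At this point the gap and the Chern number survive any $\pi$-bond hopping with $|t_\pi|\le t_\sigma/15$.

Global minimality is established only at weak coupling. Result 2 does not assert it at finite $U$.

*Experimental realization and detection.*—Three coplanar blue-detuned beams produce the required lattice. Its $\pi$ bonding is very weak, and the tight-binding description improves with depth [9]. The densities per site must satisfy $n_\uparrow=n_\downarrow+3/2$. The odd-parity phase of Result 1 includes the whole range $3/8<n_\downarrow<5/8$ except half filling. Since $N_\uparrow-N_\downarrow$ is conserved, its edge carries two chiral complex-fermion modes. A wall between opposite chiralities carries four, twice the number in Ref. [7]. They could be sought by local radio-frequency spectroscopy, as proposed in Refs. [7,8].

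Exact matching is a property of Eq. (1) and is not enforced by symmetry. Further hopping terms, or self-energy corrections beyond mean field, will generally restore a threshold. For extra hopping of norm $\tau t$, however, the pair susceptibility still contains all active modes with $|r-\epsilon|$ larger than a constant times $\tau$. The normal state is therefore unstable once $t/U<(\lambda/2)\ln(1/\tau)-O(1)$, and the threshold vanishes as $\tau\to0$.

*Conclusion.*—We have obtained topological superfluidity from arbitrarily weak on-site attraction in a spin-independent lattice, including an odd-parity phase with Chern number two. Two properties of the honeycomb lattice are responsible: 1. its $s$ bands and dispersive $p$ bands are proportional, and 2. the odd-parity form factor winds around both Dirac points and has no zeros for $0<r<3$.

---

## Supplemental Material

We give details on (A) the band structure and pairing channels, (B) the weak-coupling ground state, and (C) the gap and Chern number.

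### (A) Band structure and pairing channels

Let $z_j=e^{i\mathbf k\cdot\mathbf e_j}$. Using $z_0z_1z_2=1$, $\mathbf e_j\cdot\mathbf e_l=(3\delta_{jl}-1)/2$, and $\nabla f=i\sum_jz_j\mathbf e_j$, direct multiplication gives

$$
|\nabla f|^2=\tfrac12(9-r^2),\quad \nabla f\cdot\nabla f=3f^*-f^2,\quad 2\mathsf M\nabla f^*=f^*\nabla f,\quad {\rm Tr}\,4\mathsf M\mathsf M^\dagger=9+r^2.\tag{S1}
$$

Since $\mathsf M$ is symmetric, $4\mathsf M\mathsf M^\dagger$ has eigenvalue $r^2$ on $\nabla f$. Its other eigenvalue is then $9$, so

$$
4\mathsf M\mathsf M^\dagger=9-2\nabla f\,\nabla f^\dagger.\tag{S2}
$$

The unit vector $\mathbf v=e^{-i\theta}\nabla f/|\nabla f|=\mathbf a+i\mathbf b$ obeys $2\mathsf M\mathbf v^*=f\mathbf v$. The eigenvectors with eigenvalue $\pm r$ are thus

$$
u_p=\tfrac1{\sqrt2}\big(e^{i\theta/2}\mathbf v,\ \pm e^{-i\theta/2}\mathbf v^*\big),\qquad
u_s=\tfrac1{\sqrt2}\big(e^{i\theta/2},\ \mp e^{-i\theta/2}\big).\tag{S3}
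$$

Hence $g=u_p^\dagger\Delta u_s=(\mathbf v^*\cdot\boldsymbol\Delta_A-\mathbf v\cdot\boldsymbol\Delta_B)/2$, which is Eq. (4). The first two identities in Eq. (S1) also give

$$
r^2|\nabla\theta|^2=\tfrac14|3-re^{3i\theta}|^2,\qquad |\mathbf a|^2-|\mathbf b|^2=\frac{6r}{9-r^2}\Big(\cos3\theta-\frac r3\Big).\tag{S4}
$$

In particular, $\mathbf b\neq0$ for $0<r<3$. In this range $\mathbf a$ vanishes only at the saddle points of $r$, where $r=1$.

**Competition of the channels.** By Eq. (S4), the even channel dominates exactly when the Fermi-surface mean $\bar c$ of $\cos3\theta$ exceeds $\epsilon/3$. The squared Jacobian of $\mathbf k\mapsto f$ is

$$
\tfrac14\big(|\nabla f|^4-|\nabla f\cdot\nabla f|^2\big)=\tfrac32r^3[\cos3\theta-c_0(r)],\qquad c_0(r)=\frac{r^4+18r^2-27}{8r^3}.
$$

The $z_j$ are the roots of $z^3-fz^2+f^*z-1$, so $f$ fixes them up to permutation. Its range is the deltoid of $SU(3)$ traces, $\cos3\theta\ge c_0(r)$ with $r\le3$. The Fermi-surface measure is therefore proportional to $d\theta/\sqrt{\cos3\theta-c_0(\epsilon)}$.

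For $\epsilon<1$ we have $c_0<-1$. The weight decreases with $\cos3\theta$, so $\bar c<0$ and the odd channel dominates.

For $3/\sqrt5\le\epsilon<3$ we have $\bar c>c_0\ge\epsilon/3$, because $c_0-\epsilon/3=(5\epsilon^2-9)(9-\epsilon^2)/24\epsilon^3$. The even channel dominates.

For $1<\epsilon<3/\sqrt5$, substitute $\cos3\theta=1-2m\sin^2\phi$ with $m=(1-c_0)/2$. This gives $\bar c=2\varrho-1$, where $\varrho=\mathsf E(m)/\mathsf K(m)$. The standard derivative formulas for $\mathsf E$ and $\mathsf K$ yield

$$
-\frac{d\varrho}{dm}=\frac12+\frac{(\varrho-1+m)^2}{2m(1-m)}\ge\frac12,\qquad \frac{dc_0}{d\epsilon}=\frac18\Big(\frac9{\epsilon^2}-1\Big)^2\ge2 .
$$

Thus $d\bar c/d\epsilon\ge1$. Since $\bar c\to-1$ as $\epsilon\downarrow1$, there is exactly one crossing with $\epsilon/3$, given by Eq. (6).

### (B) Weak-coupling ground state

Set $t=1$ and $x=r-\epsilon$. Write $H_0=\xi_1\oplus\xi_2$ for the $p$ and $s$ blocks. The active energies are $\pm t_1x$ and $\mp t_2x$, and all other bands stay a fixed distance from zero. Let $\mathbf n$ be $\mathbf b$ or $\mathbf a$ according to the dominant parity. It does not vanish on the Fermi surface.

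Constants $c,C>0$ do not depend on $U$ or on the supercell, and $o(\cdot)$ refers to $U\to0$. The norm $\|\cdot\|$ is the Hilbert–Schmidt norm per cell, and $\|\cdot\|_\infty$ is the operator norm. Fourier phases are assigned by cell, which leaves $g$ unchanged.

A dominant chiral field of amplitude $D$ has matrix element $g_0$ with $|g_0|^2=D^2|\mathbf n|^2/2$. Put $E=(x^2/4+|g_0|^2)^{1/2}$. For a uniform field $\eta$ with band matrix elements $\eta_{lm}$ and active element $g_\eta$, define

$$
J_D[\eta]=\frac{\|\eta\|^2}U-\Big\langle\frac{|g_\eta|^2}{2E}\Big\rangle-{\sum_{lm}}'\Big\langle\frac{|\eta_{lm}|^2}{|\xi_{1l}|+|\xi_{2m}|}\Big\rangle .\tag{S5}
$$

The prime restricts to pairs of modes that are not both active and have energies of opposite sign.

By hexagonal symmetry, $J_D$ does not mix the parities and is a multiple of $\|\eta\|^2$ on each. Integrating over $x$ shows that, as $D\to0$, the multiple is $1/U-(\lambda_{o,e}/2)\ln(1/D)+{\rm const}+o(1)$. We define $\Delta_0$ as the value of $D$ at which the first three terms cancel for the dominant parity. This gives Eq. (7). For $\Delta_0\le D\le2\Delta_0$,

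$$
J_D[\eta]\ge\big[\tfrac\lambda2\ln(D/\Delta_0)-o(1)\big]\|\eta_{\rm dom}\|^2+\frac cU\|\eta_{\rm sub}\|^2,\tag{S6}
$$

where $\eta_{\rm dom}$ and $\eta_{\rm sub}$ are the dominant and subdominant parts.

**1. Absence of other nesting vectors.** Uniformly for $|\mathbf Q|\ge U^2$, measured modulo the reciprocal lattice,

$$
\big\langle[\,|x(\mathbf k)|+|x(\mathbf k+\mathbf Q)|+\Delta_0]^{-1}\big\rangle=o(1/U).\tag{S7}
$$

To prove this, take a sequence with $U\to0$ and $\mathbf Q\to\mathbf Q_*$. If $\mathbf Q_*\ne0$, let $Z$ be the set of Fermi points with $x(\mathbf k+\mathbf Q_*)=0$. If $\mathbf Q_*=0$, pass to a subsequence with $\mathbf Q/|\mathbf Q|\to\mathbf e$, and let $Z$ be the set of Fermi points with $\mathbf e\cdot\nabla r=0$.

The set $Z$ is finite. Otherwise, by analyticity, an oval would be straight or would be translated onto another oval. Such a translation matches the centers of the ovals, so it could only connect the two Dirac points. On the line $\mathbf k\cdot\mathbf e_0=0$ we have $f=1+2\cos(\mathbf k\cdot\mathbf e_1)$. The Fermi point $\mathbf k\cdot\mathbf e_1=2\pi/3-s$, with $0<s<\pi/6$, has $\epsilon=1-\cos s+\sqrt3\sin s$. Its translate by $2\pi/3$ has $r=|1-\cos s-\sqrt3\sin s|<\epsilon$, which excludes this case.

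Outside a $\rho$-neighborhood of $Z$, the denominator in Eq. (S7) is at least $(|x|+c_\rho U^2)/2$. This region contributes $O(\ln(1/U))$. The neighborhood contributes at most $C\rho/U$. Letting $\rho\to0$ proves Eq. (S7).

**2. Comparison with two bands.** Take $D=\Delta_0$, and let $H_1$ be $H_0$ plus the active matrix element $g_0$ alone. Its active block has determinant $-(t_1t_2x^2+|g_0|^2)$. Thus $|H_1|$ is comparable to $|x|+\Delta_0$ on the active bands and is at least $c$ on the others.

Call a perturbation $W$ *small* if $\|W\|_\infty\le C\Delta_0$ and $\||H_1|^{-1/2}W|H_1|^{-1/2}\|_\infty=o(1)$. This holds if $\|W\|_\infty=o(\Delta_0)$. It also holds if $\|W\|_\infty\le C\Delta_0$ and $W$ has no active–active elements in a fixed neighborhood of the Fermi surface.

For small $W$, we claim that $H_1+W$ is gapped. We also claim that the second derivatives of ${\rm tr}\min(H,0)$ in a direction $X$, evaluated at $H_1+W$ and at $H_1$, differ by $o(1)\|X\|_\infty^2$.

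Put $S=(|H_1|+|\omega|)^{1/2}$, $G=(H_1+W-i\omega)^{-1}$, and $G_1=(H_1-i\omega)^{-1}$. Then $\|SG_1S\|_\infty\le\sqrt2$. The Neumann series converges, including at $\omega=0$, and gives

$$
\|S(G-G_1)S\|_\infty\le\min\{o(1),\,C\Delta_0/(\Delta_0+|\omega|)\}.
$$

Moreover, $\|S^{-1}XS^{-1}\|^2\le\|X\|_\infty^2\,{\rm tr}\,S^{-4}\le C\|X\|_\infty^2/(\Delta_0+|\omega|)$. The second derivative equals $\int{\rm tr}(GXGX)\,d\omega/2\pi$. The product of the two bounds integrates to $o(1)\|X\|_\infty^2$, which proves the claims.

**3. Upper bound.** For the chiral field of amplitude $\Delta_0$, $H_\Delta=H_1+W$ with $W$ the remaining interband part, which is small. Expand in $W$ using step 2. The linear term vanishes. The quadratic term has denominators bounded away from zero, and by dominated convergence it equals the last term of Eq. (S5) up to $o(\Delta_0^2)$. The active block contributes $-\langle E-|x|/2\rangle$. Since $J_{\Delta_0}=o(\Delta_0^2)$ on this field,

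$$
\Omega=-\Big\langle\frac{(E-|x|/2)^2}{2E}\Big\rangle+o(\Delta_0^2)=-[1+o(1)]\frac{\lambda\Delta_0^2}2 .\tag{S8}
$$

We used $\int dx\,(E-|x|/2)^2/2E=|g_0|^2$ at constant $|g_0|$.

**4. Lower bound.** We adapt the method used to prove translation invariance of BCS minimizers [13] to unequal masses and several bands. Let $\Delta$ minimize $\Omega$ for some supercell. Denote the negative-energy projector of $H_\Delta$ by

$$
P=\begin{pmatrix}\gamma_1&\alpha\\\alpha^\dagger&\gamma_2\end{pmatrix},\qquad \gamma_1-\gamma_1^2=\alpha\alpha^\dagger,\quad\gamma_2-\gamma_2^2=\alpha^\dagger\alpha,
$$

and that of $H_0$ by $P_0=\gamma_1^0\oplus\gamma_2^0$. Minimizing over $\Delta$ at fixed $P$ gives $\boldsymbol\Delta_i=-U\alpha_{ii}$. Hence $V=H_\Delta-H_0$ has $\|V\|_\infty\le U$.

Call the active modes with $|x|\le\sqrt U$ *low* and all other modes *high*. Let $\Theta_\pm$ project on the high modes of positive and negative energy. Since ${\rm tr}\,V\Theta_-=0$ and $0\le P\le1$,

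$$
{\rm tr}\,(\Theta_+V\Theta_++\Theta_-V\Theta_-)P\ge-U\,{\rm tr}\,(\Theta_+-\Theta_-)(P-P_0).
$$

In a lower bound we may therefore delete these Pauli-blocked elements of $\Delta$, provided we reduce $|\xi_j|$ by $U$ on the high modes. Denote the results by $\Delta'$ and $\xi_j'$.

For $D\in[\Delta_0,2\Delta_0]$, set $F_j=2t_jE$ on low modes and $F_j=|\xi_j'|$ on high modes. With $\hat\gamma_j=(1-\xi_j'/F_j)/2$, expanding the square verifies the identity

$$
{\rm tr}\,\xi_j'(\gamma_j-\gamma_j^0)={\rm tr}\,F_j(\gamma_j-\hat\gamma_j)^2+{\rm tr}\,F_j(\gamma_j-\gamma_j^2)-{\rm tr}\,\frac{(F_j-|\xi_j'|)^2}{4F_j}.
$$

The last traces sum to $[1+o(1)]\lambda D^2/2$, as in Eq. (S8). The middle traces sum to ${\rm tr}\,\alpha^\dagger\mathcal K\alpha$, where $\mathcal K\alpha=F_1\alpha+\alpha F_2$. Completing the square in $\alpha$ gives

$$
\Omega+[1+o(1)]\frac{\lambda D^2}2\ \ge\ \sum_j{\rm tr}\,F_j(\gamma_j-\hat\gamma_j)^2+\|\mathcal K^{1/2}(\alpha+\mathcal K^{-1}\Delta')\|^2+\sum_{\mathbf Q}I_{\mathbf Q}[\Delta_{\mathbf Q}],\tag{S9}
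$$

where $\Delta_{\mathbf Q}$ are the Fourier components and

$$
I_{\mathbf Q}[\eta]=\frac{\|\eta\|^2}U-\sum_{lm}\Big\langle\frac{|\eta'_{lm}(\mathbf k+\mathbf Q,\mathbf k)|^2}{F_{1l}(\mathbf k+\mathbf Q)+F_{2m}(\mathbf k)}\Big\rangle .
$$

For $|\mathbf Q|\ge U^2$, Eq. (S7) gives $I_{\mathbf Q}\ge\|\eta\|^2/2U$.

For $|\mathbf Q|<U^2$, no active–active element has been deleted, because $x$ changes by only $O(U^2)$. We make three replacements.

- Near the Fermi surface, setting $\mathbf Q=0$ in the matrix elements costs $O(|\mathbf Q|\ln(1/\Delta_0))=O(U)$.
- Replacing $F_j$ by $2t_jE$ on high active modes costs $O(U\int_{\sqrt U}^\infty dx/x^2)=O(\sqrt U)$.
- All remaining terms have bounded integrands and converge to their counterparts in Eq. (S5).

With $E'=E(\mathbf k+\mathbf Q)$, a shift of $\mathbf k$ also gives $\langle|g_\eta|^2/E'\rangle=\langle|g_\eta|^2/E\rangle+o(1)\|\eta\|^2$. Adding and subtracting $t_1/2E'+t_2/2E$ then yields

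$$
I_{\mathbf Q}=J_D+B_{\mathbf Q}+o(1)\|\eta\|^2,\qquad
B_{\mathbf Q}[\eta]=\Big\langle\frac{t_1t_2(E'-E)^2\,|g_\eta|^2}{2EE'(t_1E'+t_2E)}\Big\rangle .\tag{S10}
$$

Clearly $0\le B_{\mathbf Q}\le C\|\eta\|^2/U$.

If $|\mathbf Q|\ge\kappa\Delta_0$ with $0<\kappa\le1$, then $B_{\mathbf Q}[\eta_{\rm dom}]\ge c_\kappa\|\eta_{\rm dom}\|^2$. Indeed, for small $c$ the Fermi arcs with $|\mathbf Q\cdot\nabla r|\ge c|\mathbf Q|$ carry at least half the weight of $|g_\eta|^2$. In a strip $|x|\le c'\kappa\Delta_0$ along these arcs, $E$ is of order $\Delta_0$ and $E'/E-1$ is bounded below by a positive constant. Integration over the strip gives the bound.

Now take $D=2\Delta_0$. By Eq. (S6), $I_{\mathbf Q}\ge c\|\eta\|^2$ for every $\mathbf Q$. Since $\Omega\le0$, Eq. (S9) implies $\|\Delta\|\le C\Delta_0$.

Next take $D=\Delta_0$. Then $\sum_{\mathbf Q}I_{\mathbf Q}\ge-o(\Delta_0^2)$, so Eq. (S9) matches the upper bound (S8). This proves the energy formula in Result 1(b). It also forces every nonnegative remainder to be $o(\Delta_0^2)$.

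In particular, the weight at $|\mathbf Q|\ge U^2$ is $o(\Delta_0^2)$, and the subdominant weight is $o(U\Delta_0^2)$. The latter fact and $B_{\mathbf Q}\le C\|\eta\|^2/U$ give $\sum_{|\mathbf Q|<U^2}B_{\mathbf Q}[\Delta_{\mathbf Q,\rm dom}]=o(\Delta_0^2)$. Hence the weight at $|\mathbf Q|\ge\kappa\Delta_0$ is $o(\Delta_0^2)$. Finally, $F_j\ge c\Delta_0$ implies

$$
\|\gamma_1-\hat\gamma_1\|^2=o(\Delta_0),\qquad\|\alpha+\mathcal K^{-1}\Delta'\|^2=o(\Delta_0).\tag{S11}
$$

**5. Local chirality.** Let $\mathbf d(\mathbf R)$ be the dominant component in cell $\mathbf R$. Let $\psi$ project on the active $p$ modes with $|x|\le\Delta_0$ inside a small fixed disk centered on the Fermi surface. Then $\|\psi\|^2=O(\Delta_0)$. Define the operator $\beta$ by the symbol $\psi(\mathbf k)\,g_{\mathbf d(\mathbf R)}(\mathbf k)\,u_pu_s^\dagger/2E$, with the $\mathbf R$ dependence placed on the left.

Each Fourier component contributes at most $C\|\Delta_{\mathbf Q}\|^2/\Delta_0$ to $\|\beta\|^2$ and to $\|\psi\mathcal K^{-1}\Delta'\|^2$. For dominant components with $|\mathbf Q|\le\kappa\Delta_0$, the squared norm of the difference is smaller by a factor $O(\kappa)+o(1)$. The other components have negligible weight by step 4. Using Eq. (S11) and letting $\kappa\to0$, we obtain

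$$
\|\psi\alpha+\beta\|^2=o(\Delta_0),\qquad\|\beta\|^2=O(\Delta_0).
$$

Test $\alpha\alpha^\dagger=\gamma_1-\gamma_1^2$ against $\psi\zeta\psi$, where $\zeta(\mathbf R)$ is any function on the supercell with $|\zeta|\le1$. By Cauchy–Schwarz and Eq. (S11), we may replace $\psi\alpha$ by $-\beta$ and $\gamma_1$ by $\hat\gamma_1$, with error $o(\Delta_0)$. On low modes $\hat\gamma_1-\hat\gamma_1^2=|g_0|^2/4E^2$. Choosing $\zeta$ to be the sign of the difference gives

$$
{\rm avg}_{\mathbf R}\,\big|\langle\psi\,\mathbf n^TY(\mathbf R)\,\mathbf n/E^2\rangle\big|=o(\Delta_0),\qquad Y={\rm Re}\,\mathbf d\mathbf d^\dagger-\tfrac12\Delta_0^2\,\mathbb 1 .
$$

Apply this to three disks related by $120^\circ$ rotations. The matrices $\Delta_0\langle\psi\,\mathbf n\mathbf n^T/E^2\rangle$ are of order one and form a basis of the real symmetric $2\times2$ matrices, uniformly in $U$. Therefore ${\rm avg}\,|Y|=o(\Delta_0^2)$.

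The equation $Y=0$ says precisely that $\mathbf d=\Delta_0e^{i\varphi}\boldsymbol\chi_\pm$. The singular-value decomposition of the real matrix $({\rm Re}\,\mathbf d,{\rm Im}\,\mathbf d)$ bounds the squared distance to this set by $C|Y|$. This completes Result 1(b).

**6. A fixed supercell.** Only finitely many $\mathbf Q$ now occur, so every minimizer lies within $o(\Delta_0)$ of a chiral field in the supremum norm. By time reversal and a phase rotation, assume that this field has $\mathbf d=\Delta_0\boldsymbol\chi_+$. Assume also that the uniform $\boldsymbol\chi_+$ component of the minimizer is real.

By step 2, throughout such a neighborhood the Hessian of $\Omega$ agrees up to $o(1)$ with the one computed at $H_1$. The latter does not mix uniform and nonuniform variations. On nonuniform variations it is at least $c/U$, by Eq. (S7). On uniform variations, expansion of $(x^2/4+|g_0+g_\eta|^2)^{1/2}$ gives the second-order term

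$$
J_{\Delta_0}[\eta]+2\Big\langle\delta(x)\frac{[{\rm Re}(g_0^*g_\eta)]^2}{|g_0|^2}\Big\rangle+o(1)\|\eta\|^2 .
$$

For a dominant variation $\eta_+\boldsymbol\chi_++\eta_-\boldsymbol\chi_-$, the quantity ${\rm Re}(g_0^*g_\eta)$ is proportional to $|\mathbf n|^2\,{\rm Re}(\eta_++\eta_-e^{-2i\phi})$, where $\phi$ is the direction of $\mathbf n$. Threefold symmetry shows that it vanishes on the whole Fermi surface only if ${\rm Re}\,\eta_+=\eta_-=0$. This is the phase direction, which we have fixed.

Together with Eq. (S6), this makes $\Omega$ strictly convex on the phase-fixed neighborhood. The minimizer there is unique, and hence translation invariant. It is also invariant under the combined $60^\circ$ and phase rotation that fixes the reference field. The four uniform chiral modes have distinct rotation eigenvalues, $e^{\mp i\pi/3}$ and $-e^{\mp i\pi/3}$. The minimizer is therefore exactly chiral, and step 2 shows that it is gapped.

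### (C) Gap and Chern number

**Chern number at small amplitude.** Take $\epsilon\ne1$ and a chiral field of small amplitude. By step 2 of part (B), we may remove all pairing elements except $g$, and cut $g$ off smoothly outside a thin fixed shell around the Fermi surface, without closing the gap.

The Hamiltonian $H_0$ commutes with complex conjugation combined with $A\leftrightarrow B$. Its isolated bands and groups of bands thus have zero Berry curvature. The vectors (S3) have zero Berry connection, and their common sign ambiguity cancels in $g$. All curvature therefore comes from the two-level problem with vector $({\rm Re}\,g,-{\rm Im}\,g,\pm tx/2)$. Up to an overall sign, $\mathcal C$ is the winding number of $g$ along the boundary of $\{r<\epsilon\}$, as in Ref. [11].

For a chiral field, $g\propto n_x\pm in_y$. In the even phase, $\mathbf n$ is normal to a single oval, so $|\mathcal C|=1$. In the odd phase, $\mathbf n\parallel\nabla\theta$. By Eq. (S4), this vector field has no zeros in $\{r<\epsilon\}$ and is singular only at the two Dirac points. Near each of them it is azimuthal and has index $+1$. Thus $|\mathcal C|=2$, which completes Result 1(a).

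**Determinant.** Write $H_\Delta=T^{1/2}\tilde HT^{1/2}$ with $T=t_1\oplus t_2$. For the odd chiral field, $\tilde H$ has off-diagonal block $\sqrt q\,{\rm diag}(\boldsymbol\chi_+,\boldsymbol\chi_+)$. Allow its diagonal blocks to be $h_p-\mu_1$ and $\mu_2-h_s$. Put

$$
N=\det(h_p-\mu_1)=(\mu_1^2-9)(\mu_1^2-r^2).
$$

Equation (S2) gives $(\mu_1^2-4\mathsf M\mathsf M^\dagger)^{-1}=(\mu_1^2-r^2-2\nabla f\nabla f^\dagger)/N$. Let $\mathsf G$ be the $2\times2$ restriction of $(\mu_1-h_p)^{-1}=(\mu_1+h_p)(\mu_1^2-h_p^2)^{-1}$ to the $\boldsymbol\chi_+$ orbitals. Using Eq. (S1) and $\boldsymbol\chi_+^\dagger2\mathsf M\boldsymbol\chi_+=f$, we find

$$
N\,{\rm Tr}\,\mathsf G=\mu_1(2\mu_1^2-r^2-9),\qquad N\mathsf G_{AB}=\mu_1^2f-3f^{*2},\qquad N\det\mathsf G=\mu_1^2-r^2 .
$$

The last relation is Jacobi's complementary-minor identity, with the minor taken on the $\boldsymbol\chi_-$ orbitals. The Schur formula $\det\tilde H=N\det(\mu_2-h_s+q\mathsf G)$ gives

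$$
\det\tilde H=N(\mu_2^2-r^2)+q\big[\mu_1\mu_2(2\mu_1^2-r^2-9)-2\mu_1^2r^2+6r^3\cos3\theta\big]+q^2(\mu_1^2-r^2).\tag{S12}
$$

This polynomial identity extends to $N=0$ by continuity. At $\mu_1=\mu_2=\mu$, the square bracket equals $y(L+y)-r^2|3-re^{3i\theta}|^2$, and Eq. (8) follows.

**Absence of nodes.** Let $0<q<L$. If $y\le0$ or $y\ge q$, both terms of Eq. (8) are nonpositive. The second vanishes only at $r=0$ or $r=3$, where the first is strictly negative.

If $0<y<q$, then

$$
(L-q)(q-y)=q(L+y)-q^2-Ly\le q(\sqrt L-\sqrt y)^2 .
$$

Consequently,

$$
\det\tilde H\le q\big[(\sqrt{Ly}-y)^2-(3r-r^2)^2\big].
$$

Because $y\ne L$, the Cauchy–Schwarz inequality is strict in

$$
\sqrt{Ly}+\mu^2<\sqrt{(L+\mu^2)(y+\mu^2)}=3r .
$$

Subtracting $r^2=y+\mu^2$ gives $0<\sqrt{Ly}-y<3r-r^2$. Hence $\det\tilde H<0$ everywhere.

For each sign of $\mu$, the region (9) is connected and contains small amplitudes. Thus $|\mathcal C|=2$ throughout, including at $\epsilon=1$. At $q=L$, Eq. (8) vanishes at $\Gamma$ and at the Dirac points.

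**Self-consistency.** The on-site pair amplitude $\alpha_{ii}$ has the symmetries of the chiral field and is therefore proportional to it. The function ${\rm tr}\min(H_\Delta,0)$ is even and concave in $D$. It is strictly below its value at $D=0$ for $D\neq0$, because the field couples occupied to empty modes. Its derivative is thus negative for $D>0$, and the gap equation holds with a positive $U$.

**An explicit gap.** Take $\mu=q=1$; the case $\mu=-1$ is identical. The determinant of $\tilde H-z$ is Eq. (S12) with $\mu_1=1+z$ and $\mu_2=1-z$. At a Dirac point it equals $\mu_1(\mu_1\mu_2+1)[(\mu_1^2-9)\mu_2+\mu_1]$, which has no zero for $|z|\le1/5$.

For general $\mathbf k$, the bound $6r^3\cos3\theta\le2.5r^4+3.6r^2$ gives

$$
\det(\tilde H-\tfrac15)\le-5.06r^4+14.49r^2-11.40,\qquad
\det(\tilde H+\tfrac15)\le-5.86r^4+17.75r^2-14.47 .
$$

Both quadratics in $r^2$ have negative discriminant. No eigenvalue can cross $\pm1/5$ as $\mathbf k$ varies, so $\|\tilde H^{-1}\|_\infty<5$ and $\|H_\Delta^{-1}\|_\infty<5/\min(t_1,t_2)$.

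The $\pi$-bond matrix is $\mathsf M$ with each $\mathbf e_j\mathbf e_j^T$ rotated by $90^\circ$, and has norm $3/2$. It changes $\tilde H$ by $3|t_\pi|/t_\sigma$ in norm. The gap therefore stays open for $|t_\pi|\le t_\sigma/15$, which completes Result 2.
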